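\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tcolorbox,xspace,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wind}{\mathsf{wind}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\EP}{\textsc{Enclosing-All-Points}\xspace}

\title{A Constant-Factor Approximation for Enclosing Points\\ with Segments, Disks, and Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set $X$ of points and a set $\cO$ of obstacles in the plane, with $|X|+|\cO|=n$, we want a smallest subset of $\cO$ that separates every point of $X$ from infinity. Chan, He and Xue gave approximation ratios $O(\alpha(n)\log n)$ for segments, $O(\log n)$ for disks, and $O(\frac{\lambda_{s+2}(n)}{n}\log n)$ for curves that pairwise cross at most $s$ times. We obtain an $O(1)$-approximation in expected polynomial time for every fixed $s$, and hence for segments, disks and pseudo-disks. This is optimal up to the value of the constant: the problem is APX-hard for segments, and unless $\mathrm{P}=\mathrm{NP}$ the ratio must grow with $s$.
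\end{abstract}

\section{Introduction}

Many problems on plane obstacles ask for few obstacles that block a prescribed family of paths. In the problem studied here, the paths lead from the input points to infinity. A set of obstacles \emph{encloses} a point if every path from that point to infinity meets one of the obstacles.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\EP\\
\textbf{Input:} A finite point set $X$ and a finite set $\cO$ of obstacles in $\mathbb{R}^2$.\\
\textbf{Output:} A smallest subset of $\cO$ by which every point of $X$ is enclosed.
\end{tcolorbox}

Chan, He and Xue~\cite{CHX} introduced this problem and gave an $O(1)$-approximation for similarly sized fat pseudo-disks. By LP rounding they also obtained the ratios $O(\log n)$ for disks, $O(\alpha(n)\log n)$ for segments, and $O(\frac{\lambda_{s+2}(n)}{n}\log n)$ for curves with at most $s$ crossings per pair. Here $\alpha$ is the inverse Ackermann function, and $\lambda_{s+2}(n)$ is the maximum length of a Davenport--Schinzel sequence of order $s+2$ on $n$ symbols. We know of no later improvement.

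We replace these three ratios by constants (Theorem~\ref{thm:main}). Appendix~\ref{app:hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, there is no PTAS for segments and the ratio must be $\Omega(\log s)$. The algorithm is randomized, and both its ratio and the exponent of its running time are very large. We do not treat weighted obstacles, and we leave open whether disks admit a PTAS. The algorithm has three parts.

\paragraph{Reduction based on LP rounding.}
We round the winding-number LP of~\cite{CHX} by repeated halving. This loses only a constant factor, except at points surrounded by cycles of constant length. We use it to select $O(\opt)$ curves, forming well-separated \emph{cores}, such that each remaining point lies in a short cycle close to a core.

\paragraph{Local algorithm based on sparsification.}
The region around each core is cut into blocks of complexity $(\log^* n)^{O(1)}$. Within a block, a Ramsey argument gives polylogarithmically many representative curves. Every input curve is sandwiched between two of them, apart from $O(1)$ subarcs. Exhaustive search then gives an $O(1)$-approximation for the block.

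\paragraph{Combining the local solutions.}
A last LP chooses between local solutions and long cycles. A curve used in several blocks is paid for several times. However, the blocks are large, and a two-parameter Davenport--Schinzel bound shows that this costs only a constant factor. This is the step that removes the inverse Ackermann factor.

\subsection{Related work}

\paragraph{Point separation and obstacle removal.}
Gibson et al.~\cite{GKPVV} gave a constant-factor approximation for separating all pairs of input points by disks. Cabello and Giannopoulos~\cite{CG} separate two points optimally, and Kumar et al.~\cite{KLSSX} do so for any fixed number of pairs. Like these two papers, we use the parity of winding numbers to find cycles. For the opposite task of removing few obstacles to connect two points, a constant factor was obtained in~\cite{KLSS}.

\paragraph{Geometric set cover.}
Our rounding adapts the sample-and-repair methods of Clarkson and Varadarajan~\cite{CV}, Varadarajan~\cite{Var}, and Chan et al.~\cite{CGKS}. The use of two representatives is modeled on the box-covering theorem of B\'ar\'any and Lehel~\cite{BL}; see also~\cite{ABKKW}. Our APX-hardness proof follows an idea of Chan and Grant~\cite{ChG}, who encode vertex cover in two linear orders.

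\section{Preliminaries}

\paragraph{Curves and arrangements.}
Fix $s\ge1$. Constants in $O(\cdot)$ may depend on $s$. The obstacles are simple arcs, called \emph{curves}, any two of which cross at most $s$ times. We assume general position: there are no tangencies, overlaps or triple points, no curve ends on another, and no curve contains a point of $X$. The arrangement is given, together with the face containing each point of $X$. Its vertices are the crossings and endpoints. We assume that the instance is feasible and write $k=\opt$.

A disk or pseudo-disk is replaced by two curves that form its boundary, which loses a factor of at most $2$. A point inside a chosen disk then counts as enclosed. If this is not wanted, first delete the disks that contain input points.

The \emph{distance} between curves is measured in their intersection graph. A set of curves \emph{covers} the points that lie on it or are enclosed by it.

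\paragraph{Walks and winding numbers.}
A \emph{walk} of length $\ell$ is a concatenation of $\ell$ directed subarcs of curves, each joining two vertices. Walks are added as formal sums of directed edges, so the winding number $\wind(x,\cdot)$ is additive. A \emph{cycle} is a closed walk that forms a simple closed curve, and it \emph{surrounds} the points inside it. A set of curves encloses $x$ iff it supports a cycle surrounding $x$, iff it supports a closed walk with nonzero winding number around $x$. The following unwinding lemma is from~\cite{CHX}.

\begin{lemma}\label{lem:unwind}
A closed walk of length $\ell$ can be written, in polynomial time, as a sum of directed cycles of total length $O(\ell)$.
\end{lemma}
\begin{proof}
While two nonconsecutive subarcs share a point, split the walk there. Each resulting walk has length at least $3$, counting trivial subarcs, and the sum of $(\text{length}-2)$ is unchanged. The total length thus stays at most $3\ell$. Next merge consecutive subarcs of the same curve. Only $O(s\ell)$ self-crossings remain, and we split at all of them.
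\end{proof}

\paragraph{Boundary walks.}
The \emph{boundary walk} of a connected plane graph is the counterclockwise closed walk along its outer face. A \emph{ray} is any simple curve to infinity.

\begin{lemma}\label{lem:alt}
Suppose a connected plane graph contains the curves $a$ and $b$, and its boundary walk visits $p_1,q_1,\dots,p_\ell,q_\ell$ in this order, with $p_i\in a\setminus b$ and $q_i\in b\setminus a$. Then $\ell\le s+1$.
\end{lemma}
\begin{proof}
Draw disjoint rays from the $p_i$ in the outer face. The $q_i$ lie in $\ell$ different faces of the union of $a$ and these rays. The curve $b$ avoids the rays, so it crosses $a$ at least $\ell-1$ times.
\end{proof}

Thus the curves along a boundary walk form, after deleting immediate repetitions, a Davenport--Schinzel sequence of order $2s+2$. We use two bounds on such sequences, both found in Nivasch~\cite[Lemma~2.3 and the remark after it]{Niv}. On $h$ symbols the length is $O(h\log^*h)$. If the sequence consists of $m$ blocks of distinct symbols, the length is $O(h+m(1+\log^*m)^{2s})$. These bounds have the following consequences.
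\begin{itemize}
\item[(DS1)] There is an integer $\varphi=\Theta(\log^*n)$ such that the outer face of any $h\le n^{O(1)}$ curves has at most $\varphi h$ edges.
\item[(DS2)] Take a subsequence of a boundary walk that involves $h$ curves, and divide it into $m$ consecutive groups. The number of distinct curves per group, summed over the groups, is $O(h+m(1+\log^*m)^{2s})$.
\end{itemize}

\paragraph{Colorings of intersection graphs.}
Davies~\cite[Theorem~1.2]{Dav} proved that intersection graphs of curves have Assouad--Nagata dimension at most $2$. Closely related work was done independently in~\cite{CCTZ}. We need only the following special case, and only in the analysis.
\begin{itemize}
\item[(Col)] There is a constant $d$ such that every finite set $U$ of curves has a $3$-coloring in which any two curves of the same monochromatic component are at distance at most $d$ in the intersection graph of $U$.
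\end{itemize}

\section{Reduction based on LP rounding}

\subsection{Short cycles and long faces}

A cycle is \emph{short} if its length is at most a constant $c=c(s)$, which is fixed in the next proof. All short cycles can be listed in polynomial time. A bounded face of a set $U$ of curves is \emph{long} if no short cycle of $U$ surrounds it.

\begin{lemma}\label{lem:faces}
Let $U$ be a set of $m$ curves.
\begin{enumerate}[(i)]
\item Each long face can be assigned a cycle of $U$ surrounding it, so that the lengths sum to $O(m)$.
\item There are $O(\varphi m)$ short cycles of $U$, and further cycles of $U$ of total length $O(m)$, such that each bounded face is surrounded by one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
We may treat the connected components separately, so assume that the arrangement is connected. Call the monochromatic components in (Col) \emph{clusters}. Clusters of the same color share no vertex.

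We partition the vertices into \emph{regions}, processing the three colors in turn. If no vertex of a cluster has been assigned yet, its vertices form a new region. Otherwise we repeatedly add an unassigned vertex of the cluster to the region of an assigned neighbor along an edge of the cluster. This gives at most $m$ regions, each inducing a connected subgraph. Every vertex is linked to the first cluster of its region by a chain of at most three intersecting clusters. Hence we can fix a root in each region and a walk of length $d'=O(d)$ from each vertex to its root.

Extend every edge $uv$ to a walk of length at most $2d'+1$ from the root of $u$ to the root of $v$. Let $f$ be a face, possibly the outer one, and let $h_f$ count the edges along its boundary that join different regions. The boundary of $f$ is the sum of the extended edges. Those inside a region are closed walks of length at most $2d'+1$. The others form one closed walk of length at most $h_f(2d'+1)$. Choose $c$ so that Lemma~\ref{lem:unwind} turns every closed walk of length at most $4d'+2$ into short cycles.

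If $f$ is bounded, one of these closed walks has nonzero winding number around $f$. So a long face has $h_f\ge3$ and is surrounded by a cycle of length $O(h_f)$.

Now contract a spanning tree of each region and delete the loops. With at least two regions, this gives a connected loopless plane multigraph on at most $m$ vertices. The degree of each of its faces is the sum of $h_f$ over the original faces merged into it. All degrees are at least $2$, and Euler's formula gives $\sum(\text{degree}-2)\le2m$. Therefore $\sum_{f:\,h_f\ge3}h_f\le6m$, which proves (i).

For (ii), apply the decomposition to the outer face and unwind. Its boundary has at most $\varphi m$ edges, has $h_f=O(m)$, and winds once around every bounded face.
\end{proof}

\subsection{Rounding the LP}

The LP of~\cite{CHX} has a nonnegative variable for every directed subarc between two vertices of a curve. The variables must form a circulation $\xi$, whose \emph{cost} $|\xi|$ is their sum. For a point set $X'$, the LP minimizes $|\xi|$ subject to $\wind(x,\xi)\ge1$ for all $x\in X'$.

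A \emph{fractional cover} of $X'$ is a weighted family of cycles in which each point of $X'$ is surrounded with total weight at least $1$. Its cost is the weighted total length. Given a feasible $\xi$, decompose it into closed walks, unwind them, and drop the clockwise cycles. This gives a fractional cover of cost $O(|\xi|)$ with polynomially many cycles.

Call $X'$ \emph{sparse} if each curve lies on short cycles around at most one point of $X'$.

\begin{lemma}\label{lem:round}
Given a fractional cover of $X'$ of cost $\Lambda$, one can find in expected polynomial time a set $R$ of $O(\Lambda)$ curves and a set $\cL$ of $O(\varphi^2\Lambda)$ short cycles, such that every point of $X'$ is enclosed by $R$ or surrounded by a member of $\cL$. Moreover:
\begin{enumerate}[(i)]
\item if all cycles of the cover are short, we can achieve $|R|=O(\Lambda/\varphi)$;
\item if $X'$ is sparse, we can achieve $\cL=\emptyset$.
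\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_0$ be the larger of $1000$ and the unweighted total length of the cycles. Cap the weights at $1$, and take $\lceil wL_0\rceil$ copies of each cycle of weight $w$. We maintain a multiset of cycles, of total length $m$, and a number $L$ such that every unfinished point is surrounded by at least $L$ cycles. Initially $L=L_0$ and $m\le2\Lambda L_0$. While $L\ge1000$, perform the following round, in which $U$ is the set of curves used by the current cycles.
\begin{enumerate}
\item Sample each curve of $U$ independently with probability $q=1/(\varphi L^2)$. Add the sample $S$ to $R$. Points enclosed by $S$ are finished.
\item Keep each cycle independently with probability $1/2$, and put $L'=L/2-L^{2/3}$. A face of $U$ containing an unfinished point \emph{fails} if fewer than $L'$ kept cycles surround it.
\item For each failed face that is not long, add a surrounding short cycle to $\cL$. For each failed long face, add to $R$ the curves of a shortest closed walk with odd winding number around it. (This is a shortest-path problem in a double cover.) Points in failed faces are finished. Replace $L$ by $L'$.
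\end{enumerate}
At the end $0<L<1000$, and we add the curves of the remaining cycles to $R$.

The value $L$ at least halves in each round, so the product of the factors $1-2L^{-1/3}$ is bounded below by a positive constant. As $m$ halves in expectation, $\mathbb{E}[m]=O(\Lambda L)$ throughout. The remaining cycles therefore have expected total length $O(\Lambda)$, and the samples have expected total size $\sum O(\Lambda/(\varphi L))=O(\Lambda/\varphi)$.

By Hoeffding's inequality, a face fails with probability at most $e^{-L^{1/3}}$. By Lemma~\ref{lem:faces}(i), the long faces contribute $\sum O(\Lambda L)e^{-L^{1/3}}=O(\Lambda)$ in expectation.

For the other faces we use the Clarkson--Shor argument~\cite{CS}. A bounded face not enclosed by $S$ has on its boundary a crossing $v$ of two curves $a,b$ such that $v$ lies in the outer face of $S\setminus\{a,b\}$. Given this event, $v$ is a vertex of the outer face of $S$ with probability $q^2$. By (DS1), the expected number of such crossings is at most $\varphi qm/q^2$. Each crossing lies on at most four faces, and step~2 is independent of $S$. Thus
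\[
\mathbb{E}|\cL|=\sum O(\varphi^2\Lambda L^3)\,e^{-L^{1/3}}=O(\varphi^2\Lambda).
\]

In case (i), no long face fails, and we put the remaining cycles in $\cL$ instead of $R$. In case (ii), at most $|U|\le m$ points lie in short cycles of $U$. Hence $\mathbb{E}|\cL|=O(\Lambda)$, and we move the curves of $\cL$ into $R$. In all cases we repeat until the size bounds hold, which takes $O(1)$ expected trials by Markov's inequality.
\end{proof}

\begin{corollary}\label{cor:sparse}
Let $X'$ be sparse. If $m$ curves enclose $X'$, then counterclockwise cycles of total length $O(m)$ surround all its points. Conversely, every feasible $\xi$ can be rounded to $O(|\xi|)$ curves enclosing $X'$.
\end{corollary}
\begin{proof}
At most $m$ points lie in short cycles of the $m$ curves, and Lemma~\ref{lem:faces}(i) handles the rest. The converse is Lemma~\ref{lem:round}(ii).
\end{proof}

\subsection{Constructing the cores}

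\begin{lemma}\label{lem:core}
In expected polynomial time one can find a set $R^*$ of $O(k)$ curves and sets $R_i\subseteq\cP_i\subseteq\cO$, for $i=1,\dots,t$, with the following properties. Here $P_i$ is the set of points covered by $\cP_i$.
\begin{enumerate}[(a)]
\item Each $R_i$ is nonempty with connected union, $\sum|R_i|=O(k)$, and $\sum|\cP_i|=O(\varphi^3k)$.
\item Every $a\in\cP_i$ has a \emph{stem}: a set of $O(1)$ curves of $\cP_i$, including $a$, whose union is connected and meets $R_i$.
\item For $i\ne j$, the sets $P_i,P_j$ are disjoint and $\cP_i,\cP_j$ are at distance at least $5$.
\item No short cycle surrounds an entire $P_i$.
\item Every point of $X$ is enclosed by $R^*$ or lies in the interior of some $P_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Cells.} Give each short cycle $C$ a variable $u_C\ge0$. Minimize $|\xi|+\sum u_C/\varphi$ subject to
\[
\wind(x,\xi)+\sum_{C\text{ surrounds }x}u_C\ge1\qquad(x\in X).
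\]
By Lemma~\ref{lem:faces}(ii), applied to an optimal solution, the minimum is $O(k)$. The points with $\wind(x,\xi)\ge1/2$ have a fractional cover of cost $O(k)$. The others have one of cost $O(\varphi k)$ consisting of short cycles. Apply Lemma~\ref{lem:round} to the first set and Lemma~\ref{lem:round}(i) to the second. We obtain $O(k)$ curves, which we put in $R^*$, and $O(\varphi^3k)$ short cycles, called \emph{cells}.

Discard the cells that surround no point of $X$. Replace each remaining cell by a short cycle whose closed disk contains it and is inclusion-maximal. Now no short cycle surrounds an entire cell.

\emph{A net.} Choose a maximal family of cells at pairwise distance greater than $2c+1$. Their closed disks are disjoint. Pick a point of $X$ inside each, and let $X'$ be the set of these points.

A short cycle around a point of $X'$ meets the closed disk of its cell. If two short cycles around different points of $X'$ shared a curve, their at most $2c$ curves would connect the two cells, which is impossible. So $X'$ is sparse, and Corollary~\ref{cor:sparse} gives $O(k)$ curves enclosing it. Add these to $R^*$. Each of them meets at most one disk of the net; add the curves of that cell to $R^*$ as well.

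Every cell $C$ is joined to a net cell by at most $2c+1$ curves. Consider the connected set formed by $C$, these curves and the net disk. It contains a point enclosed by $R^*$. If it misses $R^*$, then all of it is enclosed, and we discard $C$. Otherwise $C$ is within constant distance of $R^*$.

\emph{Merging.} While two connected components of $R^*$ are within a sufficiently large constant distance, add a shortest path between them. This adds $O(k)$ curves in total. Join each cell to a nearest component by a shortest path. For each component $R_i$ that receives a cell, let $\cP_i$ consist of $R_i$ and the curves of its cells and paths. The sets $P_i$ are disjoint or nested, and we keep only the maximal ones. Property (d) holds because each $P_i$ contains a cell. The other properties follow from the construction.
\end{proof}

\section{Local algorithm based on sparsification}

Throughout this section, $\cA\subseteq\cO$ has at most $b=(\log^*n)^{O(1)}$ curves.

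\subsection{Sparsification step}

\begin{lemma}\label{lem:sandwich}
One can compute in polynomial time a set $Q$ with $\cA\subseteq Q\subseteq\cO$ and $|Q|=O(\log^2n)$ that has the following property. For each $a\in\cO$ there is a set $Q_a\subseteq Q$ of $O(1)$ curves that covers all of $a$, except for $O(1)$ subarcs disjoint from the curves of $\cA$.
\end{lemma}
\begin{proof}
For $a',a''\notin\cA$, a \emph{rung} is a subarc of an edge of the arrangement of $\cA$ that joins $a'$ to $a''$ and meets them only at its ends. The pair $(a',a'')$ \emph{serves} $a$ if every crossing of $a$ with $\cA$ lies on a rung.

Suppose $(a',a'')$ serves $a$ and has at least one rung. The rungs have disjoint interiors, and with $a'$ and $a''$ they form a connected plane graph. Every rung on its boundary walk switches between $a'$ and $a''$. By Lemma~\ref{lem:alt}, at most $2s+2$ rungs appear there. Deleting the other rungs does not change the outer face.

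Let $Q_a$ consist of $a'$, $a''$ and the curves of the rungs that appear. It covers all rungs, and hence all crossings of $a$ with $\cA$. Since $a$ crosses $Q_a$ only $O(1)$ times, $Q_a$ is as required. If $a$ misses $\cA$ we take $Q_a=\emptyset$, and if $a\in Q$ we take $Q_a=\{a\}$. It remains to find few pairs that serve all but few curves.

Order $\cO\setminus\cA$ arbitrarily, and orient the edges of the arrangement of $\cA$. The \emph{type} of a pair $a<a'$ records, for each edge, the word over $\{1,2\}$ that lists its crossings with $a$ and $a'$ in order. There are $2^{O(b^2)}$ types.

We claim that $(a',a'')$ serves $a$ whenever $a'<a<a''$ and all three pairs have the same type. On a given edge the three curves have equally many crossings. Let the $i$-th ones be $p_i'$, $p_i$ and $p_i''$. Say $p_i'<p_i$, the other case being symmetric; then $p_i<p_i''$. Equality of types gives
\[
p_j'>p_i\ \Longrightarrow\ p_j'>p_i'',\qquad\qquad p_j''<p_i\ \Longrightarrow\ p_j''<p_i'.
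\]
So the first point of $a'\cup a''$ after $p_i$ is on $a''$, and the last one before $p_i$ is on $a'$. Thus $p_i$ lies on a rung, as claimed.

By Ramsey's theorem there is $\rho=2^{2^{O(b^2)}}$ such that any $\rho$ curves contain such a triple. By averaging, any set of $v\ge\rho$ curves contains at least $\binom v3/\binom\rho3$ such triples. Hence some pair serves $\Omega(v/\rho^3)$ of its members. Greedily choose a pair that serves the most unserved curves, until fewer than $\rho$ remain. Let $Q$ consist of $\cA$, the chosen pairs and the remaining curves. Then $|Q|=O(\rho^3\log n)=O(\log^2n)$.
\end{proof}

\subsection{Approximation for a small region}

\begin{lemma}\label{lem:local}
Let $R\subseteq\cO$ be a set of \emph{free} curves, and let $W$ be a compact connected set such that
\begin{enumerate}[(i)]
\item the boundary of $W$ lies on curves of $\cA$;
\item every free curve that meets $W$ belongs to $\cA$;
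\item every face of $\cA$ inside $W$ is enclosed by $R$ together with $O(1)$ curves of $\cA$.
\end{enumerate}
For $X'\subseteq X\cap W$, one can compute in polynomial time an $O(1)$-approximation to a smallest set of curves that encloses $X'$ together with $R$.
\end{lemma}
\begin{proof}
Remove a thin open neighborhood of $W$ from the plane. The \emph{pieces} of a curve are its remaining components. If the curve contains an edge of $\cA$ on the boundary of $W$, then each copy of this edge on the boundary of the neighborhood is also a piece of it. A curve has $O(b)$ pieces.

A closed curve made of pieces has the same winding number around all points of $W$, because $W$ is connected. Let $H$ be the graph with two nodes for each piece, adjacent along the intersections of pieces, so that such a closed curve lifts to a closed walk of $H$ exactly when its winding number is even. A node costs $0$ if its curve is free, and $1$ otherwise.

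Compute $Q$ by Lemma~\ref{lem:sandwich}. For each set $T$ of $O(b^2)$ nodes belonging to curves of $Q$, compute a \emph{connector}, if one exists: a cheapest set of nodes that together with $T$ induces a connected subgraph. This node-weighted Steiner tree problem is solvable in time $3^{|T|}n^{O(1)}$ by the Dreyfus--Wagner method~\cite{DW}.

The candidate solutions are all unions of $O(b)$ curves of $Q$ with the curves of $O(b)$ connectors. One more candidate is a cheapest closed curve of pieces with odd winding number. There are $(\log n)^{b^{O(1)}}=n^{o(1)}$ candidates. We return the feasible one with the fewest nonfree curves.

Let $O$ be an optimal solution. By (iii), $|O|\le b$. For each $a\in O$, take $Q_a$ and the $O(1)$ uncovered subarcs of $a$. By (i), each such subarc lies either in a face of $\cA$ inside $W$ or outside $W$. In the first case, cover it by $O(1)$ curves of $\cA$ using (iii). Let $K\subseteq Q$ consist of all curves taken so far and the free curves in $\cA$. It has $O(|O|)$ nonfree curves.

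Let $E$ consist of the uncovered subarcs outside $W$ and the free curves not in $\cA$, which miss $W$ by (ii). Then $K\cup E$ covers every curve of $O\cup R$, so it encloses $X'$.

If $E$ supports a cycle around $W$, the additional candidate is feasible and costs $O(|O|)$. Otherwise, consider the subgraph of $H$ induced by both lifts of the pieces containing members of $E$. Its total cost is $O(|O|)$. Replace each of its components of positive cost by the connector for the set $T$ of nodes of $K$ that lie in or next to that component. The cost does not increase.

To check feasibility, take a cycle in $K\cup E$ around $x\in X'$. Each of its maximal subpaths in $E$ joins two pieces of $K$, and lifts into one component. Replace it by a path between the same two nodes through the corresponding connector. This changes the winding number around $x$ by an even amount. The winding number stays odd, so $x$ is still enclosed.
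\end{proof}

\section{Combining the local solutions}

Apply Lemma~\ref{lem:core}, select $R^*$ and all the $R_i$, and discard the points enclosed by $R^*$.

\subsection{Blocks and their local solutions}

Let $\partial_i$ be the boundary walk of $P_i$. Its \emph{sides} are its edges in the arrangement of $\cP_i$. Its \emph{edges} and \emph{positions} are its edges and vertices in the arrangement of $\cO$. All of these are counted with multiplicity. An \emph{interval} is a subwalk between two positions. The stem of a position is the stem of a fixed curve of $\cP_i$ through it.

By (DS1) there are $O(\varphi^4k)$ sides in total. Put $B=\varphi^{2s+4}$. Cut each $\partial_i$ into the least number $m_i\ge1$ of \emph{blocks}, each with at most $B$ sides. Since $t=O(k)$, and since $m_i\ge2$ only when $\partial_i$ has more than $B$ sides,
\begin{equation}\label{eq:blocks}
\sum_i m_i(1+\log^*m_i)^{2s}=O(t)+O(\varphi^{2s}\cdot\varphi^4k/B)=O(k).
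\end{equation}
Select the stems of all block ends, and add them to the corresponding $R_i$. Write $R=\bigcup R_i$. We still have $|R|=O(k)$.

For an interval $I$ of $\partial_i$, let $Z(I)$ be a closed walk that follows $I$ and returns through the stems of its two ends and $R_i$. Let $X(I)$ be the set of points of $X$ that can reach an edge of $I$ through the interior of $P_i$ while avoiding $R$ and these two stems.

\begin{observation}\label{obs:cross}
Let $I$ be an interval of $\partial_i$.
\begin{enumerate}[(i)]
\item Every $x\in X(I)$ has $\wind(x,Z(I))\ne0$.
\item A path that enters $P_i$ through an edge of $I$, and next leaves through an edge not in $I$, meets $R$ or the stem of an end of $I$.
\item Every bounded face of $\cP_i$ is enclosed by $R_i$ and the curves of $Z(e)$ for a single side $e$.
\end{enumerate}
\end{observation}
\begin{proof}
In (i), the path from $x$ extends to a ray that crosses $Z(I)$ exactly once. A counterexample to (ii) would extend to a curve from infinity to infinity that crosses $Z(I)$ exactly once, which is impossible. For (iii), note that $\partial_i$ winds once around the face. It is the sum of the walks $Z(e)$ and a closed walk in $R_i$, so one summand has nonzero winding number.
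\end{proof}

For a block $J$, let $W_J$ be the union of $J$ and the closure of the set of points that can reach $J$ through the interior of $P_i$ while avoiding $R$. Let $r_J$ be the number of curves of $R$ that meet $W_J$.

Draw disjoint rays outside $P_i$ from the block ends. These ends lie on $R_i$, so the rays cut the outer face of $R_i$ into one sector per block, and $W_J$ lies in the closure of the sector of $J$. Thus (DS1) gives $\sum_Jr_J=O(\varphi k)$. Call $J$ \emph{heavy} if $r_J>\varphi B$. There are $O(k/B)$ heavy blocks. We select all their curves, at total cost $O(k)$, without adding them to $R$.

Let $\opt(I)$ be the least number of curves that enclose $X(I)$ together with $R$.

\begin{observation}\label{obs:price}
For every interval $I$ within a block, one can compute in polynomial time a set $\sol(I)$ of $O(1+\opt(I))$ curves that contains the stems of both ends of $I$ and encloses $X(I)$ together with the curves already selected.
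\end{observation}
\begin{proof}
Let $J$ be the block, so that $X(I)\subseteq X(J)\subseteq W_J$. If $J$ is heavy, then $X(J)$ is already enclosed by Observation~\ref{obs:cross}(i), and the two stems suffice.

Otherwise let $\cA$ consist of the curves of $J$, the stems of its positions, and the curves of $R$ meeting $W_J$. Then $|\cA|=O(\varphi B)$. We apply Lemma~\ref{lem:local} with $W=W_J$, and add the two stems to its output. Condition (i) of that lemma follows from Observation~\ref{obs:cross}(ii), and condition (ii) holds by definition. For condition (iii), a face inside $W_J$ is not enclosed by $R$, and $Z(J)$ winds around it by the argument for Observation~\ref{obs:cross}(i). Hence so does $Z(e)$ for some side $e$ of $J$.
\end{proof}

\subsection{Formulation and rounding of the final LP}

We define an \emph{auxiliary instance}. Let $D_i$ be a closed disk forming a thin neighborhood of $P_i$, and identify $\partial_i$ with its boundary. Erase all curves inside these disks. The remaining components of the curves are called \emph{parts}. A position where a part reaches $\partial_i$ is a \emph{gate}.

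From each gate draw a radial \emph{spoke} toward the center of $D_i$. A spoke is a chain of $c+1$ small curves, each crossing the next, and the first crossing the slightly extended part. Add one tiny \emph{hub} curve near the center that crosses the last curve of every spoke once. The auxiliary curves are the parts, the curves of the spokes, and the hubs. For each edge $e$ of $\partial_i$, put a \emph{terminal} $y_e$ just inside $D_i$ next to $e$.

No short auxiliary cycle surrounds a terminal. Indeed, a cycle that enters some $D_i$ traverses a whole spoke. Any other cycle around a terminal is a cycle of $\cO$ surrounding some $P_i$, and Lemma~\ref{lem:core}(d) applies. So the terminals are sparse.

The final LP has a circulation $\xi$ on the auxiliary curves and a variable $z_I\ge0$ for each interval $I$ within a block:
\begin{equation}\label{eq:lp}
\text{minimize }\ |\xi|+\sum_I|\sol(I)|\,z_I
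\quad\text{subject to}\quad
\wind(y_e,\xi)+\sum_{I\ni e}z_I\ge1\ \text{ for all }e.
\end{equation}
Let $\Lambda$ be its optimal value. Corollary~\ref{cor:sparse}, applied to $2\xi$, gives a set $V$ of $O(\Lambda)$ auxiliary curves enclosing all terminals with $\wind(y_e,\xi)\ge1/2$. The other edges are fractionally covered by $2z$. Interval matrices are totally unimodular, so we can cover these edges by a family $\mathcal I$ of intervals with $\sum_{I\in\mathcal I}|\sol(I)|\le2\Lambda$.

Call a gate \emph{used} if $V$ contains its part or a curve of its spoke. We select the curves of the parts in $V$, the stems of the used gates, and $\sol(I)$ for all $I\in\mathcal I$. Altogether we have selected $O(k+\Lambda)$ curves.

\begin{observation}\label{obs:feasible}
The selected curves enclose $X$.
\end{observation}
\begin{proof}
Suppose a ray from $x\in X\cap P_i$ avoids them. We may assume that it is generic and first leaves $P_i$ through an edge $e$. If $e\in I$ for some $I\in\mathcal I$, then $x\in X(I)$, contradicting Observation~\ref{obs:price}. So $V$ encloses $y_e$.

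By Observation~\ref{obs:cross}(ii), every later passage of the ray through some $P_j$ begins and ends between the same two consecutive used gates. Reroute each passage just inside the boundary of $D_j$, avoiding the used gates. This gives a ray from $y_e$ that avoids $V$, a contradiction.
\end{proof}

\subsection{Analyzing the approximation ratio}

\begin{lemma}\label{lem:value}
The optimal value of~\eqref{eq:lp} is $O(k)$.
\end{lemma}
\begin{proof}
We find a set $V$ of $O(k)$ auxiliary curves and a family of intervals, each within a block, with $\sum(1+\opt(I))=O(k)$. Every terminal will be enclosed by $V$ or have its edge in one of the intervals. The lemma then follows from Corollary~\ref{cor:sparse} and Observation~\ref{obs:price}.

Fix an optimal solution $O$. Consider the connected components of the union of $O$ and all the $P_i$ that are not enclosed by another component. Each $P_j$ is covered by exactly one of them. We ignore those that cover no $P_j$, and treat the others separately. Let $Y$ be one of them, with boundary walk $\omega$. In the auxiliary picture, $\omega$ winds once around each terminal of each $P_j$ covered by $Y$.

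\medskip\noindent\emph{Decomposing the boundary.}
An edge of $\omega$ is \emph{anchored at $i$} if it lies on $\partial_i$ or on a curve of $O$ that meets $P_i$. An edge anchored at no index is \emph{loose}. The endpoints of the edges anchored at $i$ are the \emph{$i$-points}. For each $i$-point fix a \emph{leg}. It runs along a part to a position of $\partial_i$, and then radially to the center of $D_i$. The first portion is trivial if the point is already on $\partial_i$.

Start $\omega$ in a loose edge, if there is one. The \emph{span} of $i$ runs from the first $i$-point to the last. The union of $P_i$ with the curves of $O$ meeting it is connected, and these unions are disjoint for different $i$ by Lemma~\ref{lem:core}(c). Hence $i$-points and $j$-points do not alternate. Two spans are therefore disjoint, or one lies between two consecutive points of the other. If there is no loose edge, there is just one span.

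To \emph{bypass} a span is to replace it by the legs of its two ends. A \emph{step of $i$} is the portion of $\omega$ between two consecutive $i$-points, with the maximal spans inside it bypassed. We close each step through the legs of its ends. The \emph{top walk} is $\omega$ with its maximal spans bypassed. All legs cancel in the sum of the top walk and the closed steps, so this sum is $\omega$.

Some steps consist of a single edge of some $\partial_i$. All other closed steps, and the top walk, can be drawn on auxiliary curves. Each of them uses loose curves and $O(1)$ further auxiliary curves, plus $O(1)$ for each bypass in it.

\medskip\noindent\emph{Choosing $V$ and the intervals.}
Mark the top walk and every step containing a bypass. For each $P_j$ covered by $Y$, also mark one of our closed walks that avoids $D_j$ and has nonzero winding number around it, if there is one.

The only walks that enter $D_i$ are the steps of $i$ and the walk bypassing its span. So if no marked walk winds around a terminal of $P_i$, then the steps of $i$ have nonzero total winding number around it. We now deal with these remaining terminals.

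Regard $D_i$ as a round disk. Let $\theta_0,\dots,\theta_T\in\mathbb{R}$ be the angles of the positions reached by the legs of the successive $i$-points. Lift them so that $\theta_\tau-\theta_{\tau-1}$ is the angle swept around $D_i$ by the $\tau$-th step, including its two legs. The winding number of that step around a terminal is the signed number of lifts of the terminal's angle between $\theta_{\tau-1}$ and $\theta_\tau$. Thus every remaining terminal has a lift between $\theta_0$ and $\theta_T$. Assume $\theta_0<\theta_T$, the other case being symmetric.

Call the lifts of block ends in $(\theta_0,\theta_0+2\pi)$, and the value $\theta_0+2\pi$, the \emph{levels}. For each level, the first step that reaches or passes it is \emph{critical}, and we mark it. Disregard all steps after the one that reaches $\theta_0+2\pi$, if any. The critical steps divide the others into at most $m_i+2$ \emph{groups} of consecutive steps.

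A group starts at the largest angle reached so far, and it does not reach the next level. So if it runs from $\theta$ to $\theta'>\theta$, then $[\theta,\theta']$ is an interval within a block. We choose this interval. Each remaining terminal has a lift that is passed either by a critical step or by one of these intervals.

If a marked step is a single edge $e$ of $\partial_i$, we choose the interval $\{e\}$. It has $\opt(\{e\})=O(1)$ by Observation~\ref{obs:cross}(i). Let $V$ consist of the auxiliary curves of all other marked walks. Over all $Y$ there are at most $k$ loose curves, at most $t$ bypasses, and $O(\sum m_i)$ marked walks. Hence $|V|=O(k)$ by~\eqref{eq:blocks}. Every terminal is now accounted for, and it remains to bound $\opt(I)$ for the intervals of the groups.

\medskip\noindent\emph{Solutions for the intervals.}
Call the ends of groups and spans \emph{special points}. There are $O(k)$ of them in total. Obtain a set $O'$ from the curves of $O$ in $Y$ as follows.
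\begin{itemize}
\item Add $R_i$ for every $P_i\subseteq Y$.
\item For each curve of $O$ that meets a curve of some $\cP_i$, add the stem of one such curve of $\cP_i$.
\item Replace each curve of $O$ that lies in a bounded face of some $\cP_i$ by the curves given by Observation~\ref{obs:cross}(iii).
\item For each special point, add the stem of the position reached by its leg.
\end{itemize}
These sets have total size $O(k)$ over all $Y$. The union of $O'$ is connected, lies in $Y$, and contains the special points.

Moreover, $O'$ encloses $X\cap Y$. Indeed, each such point is enclosed by a connected component of $O$. That component lies in $Y$, since otherwise it would enclose $Y$. All its curves are covered by $O'$.

Let $\omega'$ be the boundary walk of $O'$. For special points $p$ and $q$, draw disjoint rays from them outside $Y$. Each of the portions $\omega[p,q]$ and $\omega'[p,q]$ bounds, with these rays, an unbounded region containing no point of $X\cap Y$. Therefore
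\begin{equation}\label{eq:swap}
\wind\bigl(x,\ \omega[p,q]-\omega'[p,q]\bigr)=0\qquad\text{for all }x\in X\cap Y.
\end{equation}

Consider a group of $i$ with interval $I$. It consists of portions of $\omega$ between special points, separated by bypasses. Close it through the legs of its ends. Replace each radial passage through a disk $D_j$, including $j=i$, by a walk through the two corresponding stems and $R_j$.

The part of this closed walk between the two ends of $I$ stays outside the interior of $P_i$, and it sweeps the same angle as $I$. So the walk has the same winding number as $Z(I)$ around every $x\in X(I)$. This number is nonzero by Observation~\ref{obs:cross}(i). By~\eqref{eq:swap}, it remains nonzero when the portions of $\omega$ are replaced by the corresponding portions of $\omega'$.

Consequently, $\opt(I)$ is at most the number of distinct curves on these portions of $\omega'$, plus $O(1)$ for the group and $O(1)$ for each bypass in it. The $O(1)$ terms sum to $O(k)$.

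\medskip\noindent\emph{Counting the curves.}
Let $\sigma_i$ be the subsequence of $\omega'$ formed by the portions belonging to the groups of $i$. Let $h_i$ be the number of distinct curves in it. We claim that each curve occurs in at most two of the $\sigma_i$.

Let $S_j$ be the union of $R_j$ with the curves of the legs and stems at the two ends of the span of $j$. It is a connected subset of the union of $O'$ that contains both ends. A curve that occurs on $\omega'$ both between these ends and elsewhere must therefore meet $S_j$. By Lemma~\ref{lem:core}(c), a curve meets at most one $S_j$.

For $i\ne j$, one of the two spans contains exactly one of $\sigma_i$ and $\sigma_j$. So a curve that occurs in both meets $S_i$ or $S_j$. If a curve occurred for three indices, two of them would be indices whose sets it does not meet, a contradiction. This proves the claim, and gives $\sum h_i=O(k)$.

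Finally, apply (DS2) to each $\sigma_i$ with its at most $m_i+2$ groups. By~\eqref{eq:blocks}, the total over all groups is
\[
\sum_iO\bigl(h_i+m_i(1+\log^*m_i)^{2s}\bigr)=O(k).\qedhere
\]
\end{proof}

The algorithm selects $O(k+\Lambda)$ curves, and it uses randomness only in Lemma~\ref{lem:round}. Observation~\ref{obs:feasible} and Lemma~\ref{lem:value} therefore give the main result.

\begin{theorem}\label{thm:main}
For every fixed $s$, there is an algorithm that runs in expected polynomial time and always returns an $O(1)$-approximate solution to \EP for curves that pairwise cross at most $s$ times. In particular, this holds for segments, and for disks and pseudo-disks of arbitrary sizes.
\end{theorem}

\appendix
\section{Hardness results}\label{app:hard}

We first show that the constant in Theorem~\ref{thm:main} cannot be made arbitrarily close to $1$.

\begin{theorem}
\EP with segments is APX-hard.
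\end{theorem}
\begin{proof}
Vertex cover is APX-hard on cubic graphs~\cite{AK}. Given a cubic graph $G$ with $m$ edges and minimum cover size $\tau\ge m/3$, subdivide every edge twice. The resulting graph $G'$ has $3m$ edges and minimum cover size $\tau+m$.

Name the new neighbors of each original vertex $v$ as $v_1,v_2,v_3$. Call the edges $vv_1$, $vv_2$, and all edges of the form $v_3w_3$, \emph{top edges}. Call the rest \emph{bottom edges}. Each class forms vertex-disjoint paths with at most three vertices.

Represent each vertex of $G'$ by a nearly vertical segment between two horizontal lines. Order the top endpoints so that every top path is consecutive, and do the same at the bottom. Near the two lines the segments do not cross.

Consider a top edge $uv$, where $u$ is an end of its path. Near the top line, draw two short, nearly horizontal segments, called \emph{arms}. They cross each other just beyond $u$, on the side away from $v$. Both cross $u$ and $v$, and they end just past $v$. Put an input point in the triangle formed by the arms and $u$. The two edges of a three-vertex path use different heights. Treat the bottom edges symmetrically.

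The point is enclosed by its two arms together with either $u$ or $v$. If an arm is missing, the point escapes through the gap beside its path. If both $u$ and $v$ are missing, it leaves through the open end of the arms and returns along their outside to that gap.

So the feasible solutions consist of all $6m$ arms and a vertex cover of $G'$. The optimum is $7m+\tau\le22\tau$, and a solution of size $7m+\tau'$ yields a vertex cover of $G$ of size at most $\tau'$. This is an L-reduction.
\end{proof}

The bound on the number of crossings cannot be dropped either.

\begin{theorem}
For all sufficiently large $s$, it is NP-hard to approximate \EP for curves that pairwise cross at most $s$ times within some factor $\Omega(\log s)$.
\end{theorem}
\begin{proof}
Set cover with sets of size at most $\Delta$ is NP-hard to approximate within $\ln\Delta-O(\ln\ln\Delta)$~\cite{Tre}. Place the elements on the $x$-axis. For each set, join its elements by segments to a generic point below the axis. Take the boundary of a thin neighborhood of this star, and split it into two curves. Any two of the resulting curves cross $O(\Delta^2)$ times.

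The two curves of a set enclose its elements. An element escapes vertically upward unless a curve of some set containing it is chosen. The two problems thus approximate each other within a factor of $2$. Taking $\Delta=\Theta(\sqrt s)$ proves the theorem.
\end{proof}

\end{document}
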